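\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Qfam}{\mathcal{Q}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An elementary approximation algorithm for weighted\\
$k$-connected $m$-dominating sets in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of nodes is a $(k,m)$-CDS if it induces a $k$-connected subgraph
and every other node has $m$ or more neighbors in $S$.
Fukunaga proved that, for $k\le m$, a minimum weight $(k,m)$-CDS of a unit
disk graph can be approximated within a factor $O(k^2\log k)$.
We give a short and self-contained proof of this theorem, with the factor
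$17k^2+296$. Connectivity is obtained from a directed problem that has no
Steiner nodes, and domination from rounding with interval matrices.
Apart from Menger's theorem, the proof uses only textbook facts on network
flows and linear programming.
\end{abstract}

\section{Introduction}
\label{sec.intro}

Messages in a wireless ad hoc network are often routed through a small
subnetwork, called a virtual backbone. A backbone should be cheap, and it
should keep serving the network when a few of its nodes fail.
Dai and Wu~\cite{DW} expressed the second requirement through multiple
connectivity and multiple domination, which leads to the following model.

Let $k$ and $m$ be positive integers. A node set $S$ of a graph is
\emph{$m$-dominating} if every node outside $S$ is adjacent to at least $m$
nodes of $S$. It is \emph{$k$-connected} if the subgraph it induces stays
connected whenever fewer than $k$ nodes are deleted. A set with both
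properties is a \emph{$(k,m)$-CDS}. The \emph{weighted $(k,m)$-CDS problem}
asks for a lightest one under nonnegative node weights. We study it in unit
disk graphs, the usual model of a wireless network.

Fukunaga~\cite{Fuk} gave an $O(k^2\log k)$-approximation algorithm for all
$m\ge k$. His proof, and the later proofs that we know of, depend on
substantial results from two areas: geometric multicover and Steiner network
design with node-connectivity requirements. It is natural to ask whether
either is needed.

\subsection{Our results}

We show that neither is. We present a deterministic
$(17k^2+296)$-approximation algorithm for the weighted $(k,m)$-CDS problem
in unit disk graphs with $m\ge k$ (Corollary~\ref{cor.main}). Both $k$ and
$m$ are part of the input. This implies the $O(k^2\log k)$ bound
of~\cite{Fuk}, as well as the $O(k5^k)$ bound given there for unit weights.
Our contribution is the proof; Nutov~\cite{Nut18,Nut22} has obtained a better
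dependence on $k$ by heavier methods.

As usual, we first find an $m$-dominating set $T$ and then enlarge it until it
is $k$-connected. Each stage is simplified by one observation.

For the first stage, \cite{Fuk} invokes the multicover algorithm of Bansal and
Pruhs~\cite{BP}, which is based on quasi-uniform sampling. We observe that a
fractional solution can be peeled into layers, each of which is rounded by
two linear programs with consecutive-ones matrices.

The second stage has been treated as a Steiner problem with terminal set $T$.
We instead direct the edges and charge each arc to its tail. Arcs leaving $T$
are then free, and every node outside $T$ is entered by $k$ of them. So it
costs nothing extra to demand that \emph{every} node be reachable from a root
set, and the Steiner nodes disappear. In the resulting problem, connectivity
can be raised by one at exactly minimum cost with a short recursion.
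No decomposition into uncrossable families and no counting over laminar
families is required.

\subsection{Organization}

Section~\ref{sec.related} reviews earlier work and the ideas we take from it.
Section~\ref{sec.prelim} fixes notation. The two stages are the subjects of
Sections~\ref{sec.dom} and~\ref{sec.conn}, and Section~\ref{sec.concl} contains
closing remarks.

\section{Related works}
\label{sec.related}

Amb\"uhl et al.~\cite{AEMN} gave the first constant factor for the weighted
problem with $k=m=1$. For general $m\ge k$, factors depending only on $k$ were
obtained independently by Fukunaga~\cite{Fuk} and by Shi et al.~\cite{SZMD}.
Fukunaga combines Nutov's decomposition of rooted connectivity
augmentation~\cite{Nut12} with a primal-dual algorithm. Shi et al.\ show that a
$k$-connected unit disk graph has a $k$-connected spanning subgraph of maximum
degree at most $5k$, and use this to reduce to edge-weighted subset
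$k$-connectivity. Nutov~\cite{Nut18} obtained $O(k\log k)$ by a brief reduction
to the rooted version of the latter problem, and later~\cite{Nut22} the factor
$\min\{m^2/(m-k+1)^2,k^{2/3}\}\cdot O(\log^2k)$. All of these results rely
on~\cite{Nut12} for connectivity and, through~\cite{Fuk}, on~\cite{BP} for
domination.

Several ingredients of Section~\ref{sec.dom} are borrowed. The linear program
is a compact form of the one in~\cite{Fuk}, and the step of buying its large
coordinates comes from there too. Splitting an instance into pieces in which a
line separates points from disk centers goes back to~\cite{AEMN}.
Lemma~\ref{lem.cross} is a form of the well-known fact that two unit circles
centered on one side of a line cross at most once on the other side. Peeling
arguments for set systems of this kind appear in work on polychromatic
coloring~\cite{SY,KP}. Up to constants, the statement of Lemma~\ref{lem.round}
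follows from~\cite{BP}.

In Section~\ref{sec.conn}, the conversion of node weights into edge costs by a
degree bound is the idea of Shi et al.~\cite{SZMD}. Lemma~\ref{lem.sparse} is a
directed variant of their bound, proved in the manner of fault-tolerant
geometric spanners~\cite{Luk}. Choosing $k$ roots and joining them by separate
flow computations follows~\cite{KR,Nut18}. Directed rooted connectivity without
Steiner nodes was solved by Frank and Tardos~\cite{FT}. Lemma~\ref{lem.aug} is
due to Frank~\cite{Fra}; we include a proof in local-ratio form. To our
knowledge, the new points are the layered rounding and the reduction of the
second stage to a spanning directed problem.

\section{Preliminaries}
\label{sec.prelim}

The input is a unit disk graph $G=(V,E)$ with weights $w\ge0$. As
in~\cite{Fuk}, each node is given as a point of the plane, and two nodes are
adjacent when their distance is at most one. We write $\Gamma(v)$ for the set of
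neighbors of $v$, $(p_1,p_2)$ for the coordinates of a point $p$, and $D(p)$ for
the closed disk of radius one centered at $p$. For a function $f$ and a set $A$,
let $f(A)=\sum_{a\in A}f(a)$. We assume that $m\ge k$ and that a $(k,m)$-CDS
exists. We fix an optimal one, $O$, and put $\opt=w(O)$.

Partition the plane into half-open axis-parallel squares of side $2/3$, called
\emph{cells}. A cell has diameter less than one, so its nodes are pairwise
adjacent. Every disk $D(p)$ meets at most $16$ cells.

\begin{lemma}\label{lem.super}
Every set $W$ with $O\subseteq W\subseteq V$ is $k$-connected.
\end{lemma}
\begin{proof}
We may assume $W\neq O$, and then $|O|\ge m\ge k$. If $|X|<k$, then
$O\setminus X$ is nonempty and connected, and every node of $W\setminus O$ has a
neighbor in it.
\end{proof}

Call a family $\Qfam$ of subsets of a finite set $L$ an \emph{interval family}
if, for some ordering of the rows and columns of its incidence matrix, the ones
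are consecutive in every row, or are consecutive in every column. Such a matrix
is totally unimodular (see~\cite[Chapter~19]{Sch}).

\begin{lemma}\label{lem.interval}
Given an interval family $\Qfam$ on $L\subseteq V$ and $y\in[0,1]^L$, we can find
in polynomial time a set $S\subseteq L$ with $w(S)\le\sum_{v\in L}w(v)y(v)$ and
$|S\cap Q|\ge\lfloor y(Q)\rfloor$ for all $Q\in\Qfam$.
\end{lemma}
\begin{proof}
The polytope $\{z\in[0,1]^L: z(Q)\ge\lfloor y(Q)\rfloor \text{ for all }
Q\in\Qfam\}$ is integral and contains $y$. Take a vertex of minimum weight.
\end{proof}

\section{Rounding algorithm for the weighted $m$-dominating set problem}
\label{sec.dom}

\subsection{Nodes separated from the centers by a line}

In this subsection, ``above'' and ``below'' refer to the horizontal axis, and
points on the axis count as both.

\begin{lemma}\label{lem.cross}
Let $p,q$ lie below and $u,v$ above, with $u\in D(p)\setminus D(q)$ and
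$v\in D(q)$. If $p_1\le q_1$ and $v_1\le u_1$, or if $p_1\ge q_1$ and
$v_1\ge u_1$, then $v$ is in the interior of $D(p)$.
\end{lemma}
\begin{proof}
By reflection it suffices to treat the first case. Put $a=u-p$, $b=v-q$,
$c=u-q$ and $d=v-p$. These vectors have nonnegative second coordinates, and they
satisfy $a+b=c+d$ and $b_1\le c_1\le a_1$. Choose $c'$ on the segment $ab$ with
$c'_1=c_1$. The point $d'=a+b-c'$ is also on this segment, and $d'_1=d_1$.
Since $\|a\|,\|b\|\le1$, we have $\|c'\|,\|d'\|\le1$. Now $\|c\|>1$ forces
$c_2>c'_2$. Hence $0\le d_2<d'_2$, and so $\|d\|<\|d'\|\le1$.
\end{proof}

\begin{lemma}\label{lem.round}
Let $B$ be a set of nodes lying above, let $P$ be a finite set of points lying
below, and let $y\in[0,1]^B$. In polynomial time we can find $S\subseteq B$ with
\[
 w(S)\le2\sum_{v\in B}w(v)y(v)
 \qquad\text{and}\qquad
 |S\cap D(q)|\ge\frac{y(B\cap D(q))-2}{4}\quad\text{for all }q\in P.
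\]
\end{lemma}
\begin{proof}
We use induction on $|B|$. Discard every $q\in P$ with $y(B\cap D(q))<2$, since
its requirement is vacuous. If no point remains, take $S=\emptyset$.

Otherwise, slide each $p\in P$ straight down to the lowest position $p'$ at which
$y(B\cap D(p'))\ge1$. The nodes of $B$ in the interior of $D(p')$ have total
$y$-value less than one, or we could slide further. Define the nonempty
\emph{layer}
\[
 L=B\cap\bigcup_{p\in P}D(p').
\]
For $q\in P$ and $u\in L$, let $\lft(q,u)$ be the total $y$-value of the nodes
$v\in B\cap D(q)$ with $v_1\le u_1$. Define $\rgt(q,u)$ in the same way with
$v_1\ge u_1$. Lemma~\ref{lem.cross}, applied to $p'$ and $q$, shows that for
$p,q\in P$ and $u\in (B\cap D(p'))\setminus D(q)$,
\begin{equation}\label{eq.key}
 p_1\le q_1\ \Longrightarrow\ \lft(q,u)<1,
 \qquad
 p_1\ge q_1\ \Longrightarrow\ \rgt(q,u)<1 .
\end{equation}
We associate two subsets of $L$ with each $q\in P$:
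\begin{align*}
 M_q&=\{u\in L:\ \lft(q,u)\ge1\text{ and }\rgt(q,u)\ge1\},\\
 N_q&=\{u\in L:\ u\in D(p')\cap D(r')\text{ for some }p,r\in P
        \text{ with }p_1\le q_1\le r_1\}.
\end{align*}
Both are contained in $D(q)$. For $M_q$ this is immediate from~\eqref{eq.key}.
A node $u\in N_q\setminus D(q)$ would satisfy both conclusions
of~\eqref{eq.key}, contrary to $y(B\cap D(q))\ge2$.

Sort $L$ and $P$ from left to right. Each $M_q$ is consecutive in $L$. For each
$u\in L$, the points $q$ with $u\in N_q$ are consecutive in $P$. Thus
$\{M_q\}_{q\in P}$ and $\{N_q\}_{q\in P}$ are interval families. Apply
Lemma~\ref{lem.interval} to each, and let $S_L$ be the union of the two sets
obtained. Then $w(S_L)\le2\sum_{v\in L}w(v)y(v)$.

Fix $q\in P$ and put $s=y(L\cap D(q))$. The nodes $u\in L\cap D(q)$ with
$\lft(q,u)<1$ have total $y$-value less than one, as is seen by considering the
rightmost of them. The same holds for those with $\rgt(q,u)<1$. Hence
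$y(M_q)\ge s-2$. Also $y(N_q)\ge1$, because $N_q\supseteq B\cap D(q')$. Therefore
\[
 |S_L\cap D(q)|\ \ge\ \max\{s-3,\,1\}\ \ge\ s/4 .
\]
The union of $S_L$ with the set given by induction for $B\setminus L$ has the
required properties.

There are at most $|B|$ layers. Each $p'$ is one of the positions at which the
moving circle passes through a node of $B$, so the procedure takes polynomial
time.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm.dom}
In a unit disk graph, an $m$-dominating set of weight at most $296$ times the
minimum can be found in polynomial time.
\end{theorem}
\begin{proof}
Compute an optimal solution $(x,z)$ of the linear program
\[
 \begin{array}{lll}
 \text{minimize}&\sum_{v\in V}w(v)x(v)\\[2pt]
 \text{subject to}&\sum_{u\in\Gamma(v)}z(u,v)\ge m(1-x(v)),&v\in V,\\[2pt]
 &0\le z(u,v)\le x(u),\quad z(u,v)\le1-x(v),&v\in V,\ u\in\Gamma(v),\\[2pt]
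 &0\le x(v)\le1,&v\in V.
 \end{array}
\]
This is a relaxation: if $x$ is the incidence vector of an $m$-dominating set,
take $z(u,v)=x(u)(1-x(v))$. Let $U=\{v\in V:x(v)<1/37\}$, and put $y=37x$ on $U$.
We will buy all of $V\setminus U$, which leaves $v\in U$ with the demand
$d(v)=m-|\Gamma(v)\setminus U|$. If $d(v)\ge1$, the constraints give
\begin{equation}\label{eq.demand}
 y(U\cap D(v))\ \ge\ 37\sum_{u\in\Gamma(v)\cap U}z(u,v)
 \ \ge\ 37\,d(v)(1-x(v))\ \ge\ 36\,d(v).
\end{equation}

Consider a cell that meets $U$, and let $B$ be the set of nodes of $U$ in it.
Apply Lemma~\ref{lem.round} to $B$ four times, using each of the four lines that
bound the cell as the axis. In each application, $P$ consists of the nodes on or
beyond that line, together with a corner of the cell on the line. Let
$S\subseteq U$ be the union of the resulting sets over all cells. For every such
$B$ and every $v\in V$,
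\[
 |S\cap B\cap D(v)|\ge\frac{y(B\cap D(v))-2}{4}.
\]
Indeed, a node outside the cell belongs to one of the four sets $P$. For a node
$v$ inside the cell, use a corner, whose disk contains all of $B$ just as $D(v)$
does.

Let $v\in U\setminus S$ have $d(v)\ge1$. Summing over the at most $16$ cells that
meet $D(v)$ and using~\eqref{eq.demand}, we see that $v$ has at least
$(36\,d(v)-32)/4\ge d(v)$ neighbors in $S$. Hence $S\cup(V\setminus U)$ is
$m$-dominating. Its weight is at most
\[
 4\cdot2\sum_{v\in U}w(v)y(v)+37\sum_{v\in V\setminus U}w(v)x(v)
 \ \le\ 296\sum_{v\in V}w(v)x(v).\qedhere
\]
\end{proof}

\section{Algorithm for making a dominating set $k$-connected}
\label{sec.conn}

Let $T$ be an $m$-dominating set. If $T=V$, then $T$ is already $k$-connected by
Lemma~\ref{lem.super}. We therefore assume $T\ne V$, so that $|T|\ge m\ge k$, and
we fix a set $R\subseteq T$ of $k$ \emph{roots}.

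\subsection{A spanning directed problem}

Replace every edge of $G$ by two opposite arcs. The arc $uv$, with tail $u$ and
head $v$, has cost
\[
 c(uv)=\begin{cases}0&\text{if }u\in T,\\ w(u)&\text{otherwise.}\end{cases}
\]
For an arc set $F$ and $A\subseteq V$, let $\Gamma_F(A)$ be the set of nodes
outside $A$ from which an arc of $F$ enters $A$. We call $F$ \emph{$j$-robust} if
it satisfies the following equivalent conditions.
\begin{enumerate}
\item[(a)] For every $X\subseteq V$ with $|X|<j$, every node of $V\setminus X$
 can be reached from $R\setminus X$ by a directed path in $F$ that avoids $X$.
\item[(b)] Every nonempty $A\subseteq V\setminus R$ has $|\Gamma_F(A)|\ge j$.
\end{enumerate}
If $A$ violates (b), then $X=\Gamma_F(A)$ violates (a). If $X$ violates (a), then
the set of unreachable nodes of $V\setminus X$ violates (b).

Condition (a) concerns all nodes of $G$, including those that we will never buy.
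The next lemma shows that this is affordable.

\begin{lemma}\label{lem.sparse}
There is a $k$-robust arc set $F^*$ with $c(F^*)\le16k\cdot\opt$.
\end{lemma}
\begin{proof}
Let $W=O\cup T$. Number the nodes $1,\dots,n$, and for $u\ne v$ let
$g(u,v)\in\{1,\dots,n-1\}$ be the residue of $v-u$ modulo $n$. Put into $F^*$ all
arcs whose tail is in $T$. In addition, for each $u\in O\setminus T$ and each
cell, consider the neighbors $v\in W$ of $u$ in that cell. Put into $F^*$ the
arcs $uv$ for the $k$ such neighbors with smallest $g(u,v)$, or for all of them
if there are fewer than $k$. Each $u\in O\setminus T$ is the tail of at most
$16k$ arcs, so $c(F^*)\le16k\cdot w(O)$.

To verify (a), let $|X|<k$. We claim that for any adjacent $u,v\in W\setminus X$,
the set $F^*$ contains a directed path from $u$ to $v$ avoiding $X$. We use
induction on $g(u,v)$. If $uv\notin F^*$, then $F^*$ has $k$ arcs $uv'$ such that
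$v'\in W$ is in the cell of $v$ and $g(u,v')<g(u,v)$. For one of them,
$v'\notin X$. This $v'$ is adjacent to $v$, and $g(v',v)=g(u,v)-g(u,v')$, so
induction supplies a path from $v'$ to $v$. The claim follows.

The set $W\setminus X$ contains a root, and it is connected by
Lemma~\ref{lem.super}. By the claim, all of its nodes are reachable from
$R\setminus X$. Every other node of $V\setminus X$ has at least $k$ neighbors in
$T$, and so it is entered by an arc of $F^*$ from $T\setminus X$.
\end{proof}

\subsection{Raising the robustness by one}

An \emph{augmentation} of a $j$-robust set $F$ is an arc set $J$ such that
$F\cup J$ is $(j+1)$-robust.

\begin{lemma}[Frank~\cite{Fra}]\label{lem.aug}
If a $j$-robust set $F$ has an augmentation, then for any nonnegative arc costs
$c$, an augmentation of minimum cost can be found in polynomial time.
\end{lemma}
\begin{proof}
Write $A^+=A\cup\Gamma_F(A)$. Call a nonempty set $A\subseteq V\setminus R$
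\emph{tight} if $|\Gamma_F(A)|=j$. An arc \emph{covers} $A$ if its head is in $A$
and its tail is outside $A^+$. By (b), the augmentations are exactly the arc sets
that cover every tight set. We have $(A\cup B)^+=A^+\cup B^+$ and
$(A\cap B)^+\subseteq A^+\cap B^+$, so $|\Gamma_F(A)|=|A^+|-|A|$ is submodular.
Together with (b), this shows that if two tight sets intersect, then their
intersection and their union are tight.

If there is no tight set, return $\emptyset$. Otherwise let $C$ be an
inclusionwise minimal tight set. We claim that \emph{an inclusionwise minimal
augmentation $J$ has exactly one arc covering $C$}. Suppose that distinct arcs
$a,b\in J$ cover $C$. By the minimality of $J$, there are tight sets $A$ and $B$
such that $a$ is the only arc of $J$ covering $A$, and $b$ is the only one
covering $B$. The head of $a$ is in $A\cap C$, so $A\cap C$ is tight and hence
$C\subseteq A$. Likewise $C\subseteq B$. Thus $A\cup B$ is tight, and some arc of
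$J$ covers it. The tail of this arc is outside $A^+\cup B^+$, and by symmetry we
may assume that its head is in $A$. It then covers $A$, so it is $a$. But the
head of $a$ lies in $C\subseteq B$, so $a$ covers $B$ too, a contradiction.

We now construct an augmentation that is both inclusionwise minimal and of
minimum cost, by induction on the number of arcs outside $F$. Let $e$ be a
cheapest arc covering $C$; note that $e\notin F$. Obtain costs $c'\ge0$ by
subtracting $c(e)$ from the cost of every arc covering $C$. Recursively compute
$J'$ for $F\cup\{e\}$ and $c'$. Return $J=J'$ if this is an augmentation of $F$,
and $J=J'\cup\{e\}$ otherwise. Then $J$ is a minimal augmentation of $F$: no arc
of $J'$ can be dropped even in the presence of $e$, and $e$ is added only when
needed. Any augmentation $J^*$ of $F$ is also an augmentation of $F\cup\{e\}$,
and it contains an arc covering $C$. By the claim and $c'(e)=0$,
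\[
 c(J)=c'(J')+c(e)\le c'(J^*)+c(e)\le c(J^*).
\]

The recursion has depth at most $2|E|$. For $v\notin R$, compute a maximum flow
in $F$ from $R$ to $v$, with unit capacities on the nodes other than $v$. The
minimum cut closest to $v$ gives the smallest tight set containing $v$, if there
is one. This suffices both to find $C$ and to test $J'$.
\end{proof}

\subsection{The combined algorithm}

Algorithm~\ref{alg.conn} joins every node to the roots by means of
Lemma~\ref{lem.aug}, and then joins the roots to one another.

\begin{algorithm}
\caption{Making an $m$-dominating set $k$-connected}
\label{alg.conn}
\begin{algorithmic}
\REQUIRE an $m$-dominating set $T$ and a set $R\subseteq T$ with $|R|=k$
\ENSURE a $(k,m)$-CDS $S\supseteq T$
\STATE $F\longleftarrow\emptyset$
\FOR{$j=0,\dots,k-1$}
\STATE add to the $j$-robust set $F$ an augmentation of minimum cost
\ENDFOR
\STATE $S\longleftarrow T\cup\{\text{tails of the arcs in }F\}$
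\FOR{each pair $\{r,r'\}$ of nonadjacent roots}
\STATE find $k$ internally disjoint $r$--$r'$ paths in $G$ whose nodes outside
 $T$ have minimum total weight
\STATE add the nodes of these paths to $S$
\ENDFOR
\STATE output $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.conn}
Algorithm~\ref{alg.conn} runs in polynomial time and outputs a $(k,m)$-CDS $S$
with $w(S\setminus T)\le17k^2\cdot\opt$.
\end{theorem}
\begin{proof}
In each iteration of the first loop, the set $F^*$ of Lemma~\ref{lem.sparse} is
an augmentation of $F$. So Lemma~\ref{lem.aug} applies, and at the end
$c(F)\le16k^2\cdot\opt$. The tails outside $T$ have total weight at most $c(F)$.

Each iteration of the second loop is a minimum cost flow computation with unit
node capacities. By Lemma~\ref{lem.super} and Menger's theorem, $O\cup T$
contains $k$ internally disjoint $r$--$r'$ paths, so the iteration adds weight at
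most $\opt$. Altogether,
$w(S\setminus T)\le\bigl(16k^2+\binom k2\bigr)\opt\le17k^2\cdot\opt$.

The set $S$ is $m$-dominating because it contains $T$. Let $|X|<k$. Since $F$ is
$k$-robust, each $v\in S\setminus X$ is reached from $R\setminus X$ by a path in
$F$ that avoids $X$. Every node of this path other than $v$ is a tail, so the
path lies in $S\setminus X$. Any two nodes of $R\setminus X$ are adjacent or are
joined in $S$ by $k$ internally disjoint paths, one of which avoids $X$. Hence
$S\setminus X$ is connected.
\end{proof}

Since $O$ is $m$-dominating, Theorem~\ref{thm.dom} provides a set $T$ with
$w(T)\le296\cdot\opt$. Applying Theorem~\ref{thm.conn} to this set gives the main
result.

\begin{corollary}\label{cor.main}
For $m\ge k$, the weighted $(k,m)$-CDS problem in unit disk graphs has a
deterministic polynomial-time $(17k^2+296)$-approximation algorithm.
\end{corollary}

\section{Conclusion}
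\label{sec.concl}

We have reproved the approximation theorem of~\cite{Fuk} with elementary tools
and without its logarithmic factor. We did not try to optimize the constants.
All linear programs that we solve have polynomial size, so the ellipsoid method,
which~\cite{Fuk} asks to avoid, is not needed.

The assumption $m\ge k$ is essential to our argument: it supplies the $k$ free
arcs into each node outside $T$, and it underlies Lemma~\ref{lem.super}. We leave
open whether the directed formulation can lead to a factor independent of $k$.

\begin{thebibliography}{99}

\bibitem{AEMN} C.~Amb\"uhl, T.~Erlebach, M.~Mihal\'ak, and M.~Nunkesser.
Constant-factor approximation for minimum-weight (connected) dominating sets in
unit disk graphs. In \emph{APPROX-RANDOM}, LNCS 4110, pages 3--14, 2006.

\bibitem{BP} N.~Bansal and K.~Pruhs.
Weighted geometric set multi-cover via quasi-uniform sampling.
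In \emph{ESA}, 2012.

\bibitem{DW} F.~Dai and J.~Wu.
On constructing $k$-connected $k$-dominating set in wireless ad hoc and sensor
networks. \emph{J. Parallel Distrib. Comput.}, 66:947--958, 2006.

\bibitem{Fra} A.~Frank.
Increasing the rooted-connectivity of a digraph by one.
\emph{Math. Program.}, 84:565--576, 1999.

\bibitem{FT} A.~Frank and \'E.~Tardos.
An application of submodular flows.
\emph{Linear Algebra Appl.}, 114/115:329--348, 1989.

\bibitem{Fuk} T.~Fukunaga.
Approximation algorithms for highly connected multi-dominating sets in unit disk
graphs. \emph{Algorithmica}, 80, 2018. arXiv:1511.09156.

\bibitem{KP} B.~Keszegh and D.~P\'alv\"olgyi.
An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free
hypergraphs and pseudohalfplanes. \emph{J. Comput. Geom.}, 10, 2019.

\bibitem{KR} S.~Khuller and B.~Raghavachari.
Improved approximation algorithms for uniform connectivity problems.
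\emph{J. Algorithms}, 21:434--450, 1996.

\bibitem{Luk} T.~Lukovszki.
New results on fault tolerant geometric spanners. In \emph{WADS}, 1999.

\bibitem{Nut12} Z.~Nutov.
Approximating minimum-cost connectivity problems via uncrossable bifamilies.
\emph{ACM Trans. Algorithms}, 9(1), 2012.

\bibitem{Nut18} Z.~Nutov.
Improved approximation algorithms for $k$-connected $m$-dominating set problems.
\emph{Inform. Process. Lett.}, 140:30--33, 2018. arXiv:1703.04230.

\bibitem{Nut22} Z.~Nutov.
Approximating $k$-connected $m$-dominating sets.
\emph{Algorithmica}, 84, 2022. arXiv:1902.03548.

\bibitem{Sch} A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{SZMD} Y.~Shi, Z.~Zhang, Y.~Mo, and D.-Z.~Du.
Approximation algorithm for minimum weight fault-tolerant virtual backbone in
unit disk graphs. \emph{IEEE/ACM Trans. Netw.}, 25, 2017.
Preliminary version: arXiv:1508.05515.

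\bibitem{SY} S.~Smorodinsky and Y.~Yuditsky.
Polychromatic coloring for half-planes.
\emph{J. Combin. Theory Ser. A}, 119:146--154, 2012.

\end{thebibliography}

\end{document}
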